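\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\title{Variance renormalisation of the stochastic heat equation:\\ all exponents and a sharp criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

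\begin{abstract}
We study the It\^o solutions of
\[
\D_t u^\eps=\Delta u^\eps+g(u^\eps)\eta_\eps
\]
on the circle, where the Gaussian noises $\eta_\eps$ are white in time, homogeneous in space, and vanish as $\eps\to0$. Let $V_\eps$ be the primitive of the spatial covariance of $\eta_\eps$. If $\frac12V_\eps^2$ converges weakly to a measure $\mu$, then $u^\eps$ converges in law to the solution of the equation with right-hand side $g'g(u)\zeta$, where $\zeta$ has covariance $\mu$. The condition is necessary already for $g(u)=u$. This gives the variance renormalisation of the noise $(-\Delta)^{\gamma/2}\xi$ for every $\gamma\ge1/4$, with a logarithmic prefactor at $\gamma=1/4$. Dareiotis and Gerencs\'er had treated $\gamma=1$. We also identify the limit when the noises do not vanish.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\xi$ be a space-time white noise on $[0,1]\times\T$, where $\T=\R/\Z$. The equation
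\[
\D_tu=\Delta u+g(u)(-\Delta)^{\gamma/2}\xi
\]
has an It\^o solution theory for $\gamma<1/4$ \cite{HHLNT,Ger}. From $\gamma=1/4$ on, the second Picard iterate has infinite variance. Hairer \cite{Hai} proposed to compensate for such a divergence by multiplying the mollified noise by a small constant: a power of the mollification scale $\eps$ above the threshold, and a power of $|\log\eps|$ at the threshold. A new white noise should then appear in the limit. He proved this for the KPZ equation with $\gamma=1$, and for SDEs driven by fractional Brownian motion.

Several related results followed. Gerencs\'er and Toninelli \cite{GT} obtained a Gaussian limit for a weakly coupled KPZ equation with any $\gamma>1/4$. Parekh \cite{Par} treated $g(u)=u$ and integer $\gamma$ on the line, in a topology of measures. Gerencs\'er and Hsu \cite{GH} treated the two-dimensional generalised parabolic Anderson model. The work closest to ours is that of Dareiotis and Gerencs\'er \cite{DG}. They consider the noise $\eps^{3/4}\nabla P_{\eps^2}\xi$, where $P$ is the heat semigroup, a function $g$ with three bounded derivatives, and a $1/4$-H\"older initial condition. They prove convergence to the equation with right-hand side $\frac18\pi^{-1/4}g'g(u)\xi$.

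We allow arbitrary homogeneous noises. By a \emph{noise with covariance $R$} we mean a centred Gaussian field with $\E\,\eta(t,x)\eta(s,y)=\delta(t-s)R(x-y)$. The nonnegative even sequence $\widehat R$ of Fourier coefficients is its \emph{spectrum}. Let $\eps$ run through a sequence tending to $0$, and let $\eta_\eps$ be a noise whose covariance $R_\eps$ has bounded spectrum. The bound may depend on $\eps$. For $\psi\in C(\T)$ and Lipschitz $g$, the It\^o equation
\begin{equation}\label{eq:eps}
\D_tu^\eps=\Delta u^\eps+g(u^\eps)\eta_\eps,\qquad u^\eps_0=\psi,
\end{equation}
has a unique solution on $[0,1]\times\T$. Define $V_\eps\in L_2(\T)$ by
\[
R_\eps=\widehat R_\eps(0)+\nabla V_\eps,\qquad \int_\T V_\eps=0.
\]
Tightness and convergence in law of solutions always refer to $C([0,1]\times\T)$.

\begin{theorem}\label{thm:main}
Suppose that $R_\eps\to0$ in the sense of distributions.
\begin{enumerate}[(i)]
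\item Suppose that the measures $\frac12V_\eps^2\,dx$ converge weakly to $\mu$. Then $\mu$ is the covariance of a noise $\zeta$. For every $\psi\in C(\T)$ and every $g\in C^2(\R)$ with bounded first derivative, $u^\eps$ converges in law to the It\^o solution of
\begin{equation}\label{eq:limit}
\D_tu=\Delta u+g'g(u)\zeta,\qquad u_0=\psi.
\end{equation}
\item Conversely, if $u^\eps$ converges in law for $g(u)=u$ and $\psi=1$, then the measures $\frac12V_\eps^2\,dx$ converge weakly.
\end{enumerate}
\end{theorem}

For fractional derivatives of white noise, one derivative of $g$ suffices to identify the limiting equation. Let $\rho$ be a real Schwartz function on $\R$ with integral $1$. Put $m(q)=\int_\R\rho(x)e^{-iqx}dx$, and let $\xi_\eps$ be the spatial convolution of $\xi$ with $\eps^{-1}\rho(\cdot/\eps)$.

\begin{theorem}\label{thm:gamma}
Let $\gamma\ge1/4$ and $\eta_\eps=\lambda_\eps(-\Delta)^{\gamma/2}\xi_\eps$, where
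\begin{align*}
\lambda_\eps&=\eps^{\gamma-1/4},& c^2&=\frac1{4\pi}\int_\R|q|^{4\gamma-2}|m(q)|^4\,dq&&\text{if }\gamma>1/4,\\
\lambda_\eps&=|\log\eps|^{-1/4},& c^2&=\frac1{2\pi}&&\text{if }\gamma=1/4.
\end{align*}
Let $\psi\in C(\T)$ and let $g\in C^1(\R)$ have a bounded derivative. Then $(u^\eps)$ is tight, and every limit point is the law of a solution of
\[
\D_tu=\Delta u+c\,g'g(u)\xi,\qquad u_0=\psi.
\]
Hence $u^\eps$ converges in law whenever this equation has uniqueness in law, in particular if $g'$ is locally Lipschitz.
\end{theorem}

The choice $\gamma=1$, $m(q)=e^{-q^2}$ gives $c=\frac18\pi^{-1/4}$ and recovers \cite[Theorem 1.1]{DG} under weaker assumptions on $g$ and $\psi$. At $\gamma=1/4$ the limit does not depend on the mollifier. For uniqueness results with H\"older coefficients, which we do not use, see \cite{MP,LXY,Han}.

If the noises do not vanish, the new noise is added to the old one. Its covariance is then the defect measure of a weakly convergent sequence in $H^{-1}$.

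\begin{theorem}\label{thm:general}
Let $\psi\in C(\T)$ and let $g\in C^3(\R)$ have compact support. Suppose that $R_\eps\to R$ weakly in $H^{-1}(\T)$, let $V$ be the weak limit of $V_\eps$ in $L_2(\T)$, and suppose that $\frac12(V_\eps-V)^2dx\to\mu$ weakly. Let $\eta$ and $\zeta$ be independent noises with covariances $R$ and $\mu$. Then
\begin{equation}\label{eq:general}
\D_tu=\Delta u+g(u)\eta+g'g(u)\zeta,\qquad u_0=\psi,
\end{equation}
has a unique regular solution in the sense of Definition \ref{def:sol}, and $u^\eps$ converges to it in law.
\end{theorem}

\begin{remark}
Every sequence of covariances that is bounded in $H^{-1}$ has a subsequence to which Theorem \ref{thm:general} applies. Taking for $R_\eps$ the Fourier truncations of $R$ gives well-posedness of $\D_tu=\Delta u+g(u)\eta$ for every covariance $R\in H^{-1}$. For the linear equation on $\R$ this condition appears in \cite{HLN}, together with a subadditivity assumption on the spectral density.
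\end{remark}

\begin{remark}
The new noise need not be white. For $R_n(x)=2n\cos(2\pi nx)$ one finds $\mu=(2\pi)^{-2}dx$, so $\zeta$ is constant in space.
\end{remark}

\begin{remark}
Our method needs the noise to be white in time, so it does not cover the space-time mollifications of \cite{Hai}. Also, for $g$ without compact support, Theorem \ref{thm:general} describes $u^\eps$ only until it leaves a bounded interval. We do not exclude blow-up in \eqref{eq:general} when $\widehat R$ is unbounded. Theorems \ref{thm:main} and \ref{thm:gamma} are not affected by this.
\end{remark}

The comparison of $g(u_t)$ with $g(P_{t-s}u_s)$, and its first order correction, are taken from \cite{DG}. The a priori bound there is a $1/4$-H\"older estimate. At $\gamma=1/4$ such an estimate loses a logarithm in the quadratic variation, and for irregular spectra it loses a power. We instead bound the conditional quadratic variation itself, by a martingale version of the paralinearisation of Bony and Meyer \cite{Bony,Meyer}. This is done in Section \ref{sec:apriori}. In Section \ref{sec:limit} we pass to the limit in the martingale problem, prove uniqueness, and deduce the theorems.

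\subsection{Setup and notation}

We write $e_k(x)=e^{2\pi ikx}$, $\omega_k=2\pi k$, $(h,\phi)=\int_\T h\phi$ and $\widehat h(k)=(h,e_{-k})$. The norm of $L_2(\T)$ is $\|\cdot\|$, and $\|h\|_{H^1}^2=\|h\|^2+\|\nabla h\|^2$. On a filtered probability space we put $\E_s=\E(\cdot\,|\cF_s)$, $\|Y\|_{L_p}=(\E|Y|^p)^{1/p}$ and $\|Y\|_{L_p|s}=(\E_s|Y|^p)^{1/p}$. For a spectrum $a$, set
\[
\langle h_1,h_2\rangle_a=\sum_{k\in\Z}a(k)\widehat h_1(k)\overline{\widehat h_2(k)},\qquad \|h\|_a^2=\langle h,h\rangle_a,\qquad [a]^2=\sum_{k\in\Z}\frac{a(k)^2}{1+\omega_k^2}.
\]
Thus $[a]$ is the $H^{-1}$ norm of the covariance. If $\eta$ has spectrum $a$, the It\^o integral $\int_0^t\int_\T h_r(y)\eta(dy,dr)$ has quadratic variation $\int_0^t\|h_r\|_a^2dr$. The map $h\mapsto\|h\|_a\in[0,\infty]$ is lower semicontinuous on $L_2(\T)$, so we may estimate a series through its partial sums. Since $a(k)\le[a](1+\omega_k^2)^{1/2}$, we have
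\begin{equation}\label{eq:H12}
|\langle h_1,h_2\rangle_a|\le[a]\,\|h_1\|_{H^1}\|h_2\|.
\end{equation}

For $\theta\in(0,1]$ define
\[
|h|_\theta(x)=|h(x)|+\theta^{1/2}|\nabla h(x)|,\qquad \|h\|_{(\theta)}=\big\||h|_\theta\big\|.
\]
Both increase with $\theta$, and $|h_1h_2|_\theta\le|h_1|_\theta|h_2|_\theta$. The heat kernel $p_r$ on $\T$ satisfies $\|p_r\|\lesssim r^{-1/4}$ for $r\le4$, $|\nabla P_rh|\lesssim r^{-1/2}\sup|h|$, and
\begin{equation}\label{eq:HK}
\theta^{j/2}\big(1+\theta^{-1/2}|x|\big)|\nabla^jp_r(x)|\lesssim p_{2\theta}(x),\qquad r\in[\theta/2,\theta],\quad j\le2.
\end{equation}
Given a random field $u$ and a function $f$, we write
\[
D^f_{s,t}=f(u_t)-f(P_{t-s}u_s).
\]

\begin{definition}\label{def:sol}
Let $\eta$ and $\zeta$ be independent noises with respect to $(\cF_t)$, with spectra $a$ and $b$, where $[a]<\infty$ and $b$ is bounded. A continuous adapted field $u$ is a \emph{solution} of \eqref{eq:general} if, for every $\phi\in C^\infty(\T)$, almost surely $\int_0^1\|\phi g(u_r)\|_a^2dr<\infty$ and
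\[
M_t(\phi):=(u_t-\psi,\phi)-\int_0^t(u_r,\Delta\phi)\,dr=\int_0^t\!\!\int_\T\phi\,\big(g(u_r)\eta(dy,dr)+g'g(u_r)\zeta(dy,dr)\big).
\]
For bounded $g$, a solution is \emph{regular} if there are constants $N,\theta_0>0$ such that
\[
\E_s\|\phi D^g_{s,t}\|_a^2\le N(t-s)^{-1/8}\|\phi\|_{(t-s)}^2\qquad\text{for all $\phi\in C^\infty(\T)$ and $0<t-s\le\theta_0$}.
\]
Solutions of \eqref{eq:eps} and \eqref{eq:limit} are defined by omitting one of the two integrals.
\end{definition}

If $a$ is bounded, then $\|h\|_a^2\le\|h\|^2\sup a$. In that case regularity is automatic, and the classical theory for white noise \cite{Walsh} applies unchanged. In particular, weak and mild solutions coincide, linear growth of the coefficients gives moment bounds on $\sup|u|$, and locally Lipschitz coefficients of linear growth give existence and pathwise uniqueness. This covers \eqref{eq:eps}, and also \eqref{eq:limit} when $g\in C^2$, since $|\widehat\mu|\le\mu(\T)$.

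\section{A priori estimates}\label{sec:apriori}

\subsection{Estimate for the integrand}

We work with stopped systems, because the uniqueness proof requires them.

\begin{assumption}\label{as:system}
Let $\eta,\zeta$ be as in Definition \ref{def:sol}, let $\tau$ be a stopping time, and let $\sigma$ be a predictable $\R^d$-valued field. The continuous adapted $\R^d$-valued field $u$ solves
\[
\D_tu=\Delta u+\one_{t<\tau}\big(F(u)\eta+\sigma\zeta\big),\qquad u_0=\psi,
\]
in the weak sense above, and $|u|,|\sigma|,[a],b\le A$ for a constant $A$. One of the following holds:
\begin{enumerate}[(I)]
\item $F\in C^2(\R^d;\R^d)$;
\item $F\in C^1(\R^d;\R^d)$, and $a\le a^*$ for some $a^*$ that is nondecreasing in $|k|$ and has $[a^*]\le A$.
\end{enumerate}
Finally, for some constants $N,\theta_0>0$,
\begin{equation}\label{eq:reg}
\E_s\one_{t<\tau}\|\phi D^F_{s,t}\|_a^2\le N(t-s)^{-1/8}\|\phi\|_{(t-s)}^2,\qquad \phi\in C^\infty(\T),\quad 0<t-s\le\theta_0.
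\end{equation}
\end{assumption}

\begin{theorem}\label{thm:apriori}
Under Assumption \ref{as:system}, the bound \eqref{eq:reg} holds with constants $N_*,\theta_*$ in place of $N,\theta_0$ that depend only on $d$, $A$ and $F$.
\end{theorem}

In this section the constants in $\lesssim$ depend only on $d,A,F$ and on the moment exponent $p\in[2,\infty)$. They never depend on $N$ or $\theta_0$.

Applying \eqref{eq:reg} with $s=(t-\theta_0)_+$, and \eqref{eq:H12} to $\phi F(P_{t-s}u_s)$, gives
\begin{equation}\label{eq:crude}
\E\one_{t<\tau}\|\phi F(u_t)\|_a^2\le C(N,\theta_0,d,A,F)\,t^{-1/2}\|\phi\|_{H^1}^2.
\end{equation}
The weak formulation therefore extends to smooth time-dependent test functions, such as $p_{t-r}(x-\cdot)$ for $r$ away from $t$.

Let $R$ be the covariance of $\eta$. For $r,\theta\in(0,1]$ put
\[
Q_r=(1-r\Delta)^{-1}R,\qquad \beta(\theta)=\theta^{-1/2}\int_0^\theta\|Q_r\|\,dr.
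\]
Parseval's identity gives, for real $h_1,h_2\in H^1$,
\begin{equation}\label{eq:Q}
\langle h_1,h_2\rangle_a=\iint Q_r(x-y)\big(h_1(x)h_2(y)+r\nabla h_1(x)\nabla h_2(y)\big)\,dx\,dy.
\end{equation}
With $\theta_n=2^{-n}\theta$ we have
\begin{equation}\label{eq:beta}
\|Q_\theta\|\le\theta^{-1/2}\beta(\theta),\qquad \sum_{n\ge0}\beta(\theta_n)^2\lesssim1.
\end{equation}
The first bound holds because $\|Q_r\|$ decreases in $r$. For the second, $\sum_n\theta_n(1+\theta_n\omega^2)^{-2}\lesssim(1+\omega^2)^{-1}$ shows that $\alpha_n=\theta_n^{1/2}\|Q_{\theta_n}\|$ satisfies $\sum\alpha_n^2\lesssim[a]^2$. Monotonicity gives $\beta(\theta_n)\le\sum_{j>n}2^{-(j-n)/2}\alpha_j$, and Young's inequality applies.

\begin{lemma}\label{lem:kernel}
Let $\theta\in(0,1]$ and let $h$ be an $\cF_s$-measurable element of $H^1$.
\begin{enumerate}[(a)]
\item Let $Y$ be a square integrable random element of $H^1$. Suppose that, for a deterministic function $\Gamma$,
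\[
\theta^{(i+j)/2}\big|\E_s\nabla^iY(x)\nabla^jY(y)\big|\le\Gamma(x-y),\qquad i,j\in\{0,1\}.
\]
Then $\E_s\|hY\|_a^2\lesssim\theta^{-1/2}\beta(\theta)\|\Gamma\|\,\|h\|_{(\theta)}^2$.
\item Let $Y(x)=\int_s^{s+\theta/2}\int_\T K_r(x,y)\eta(dy,dr)$, where $K$ is predictable and
\[
\theta^{i/2}(r-s)^{j/2}|\D_x^i\D_y^jK_r(x,y)|\lesssim p_{2\theta}(x-y),\qquad i,j\in\{0,1\}.
\]
Then (a) applies with $\|\Gamma\|\lesssim\theta^{1/2}\beta(\theta)$ and $\sup\Gamma\lesssim\theta^{1/4}\beta(\theta)$. Moreover,
\[
\big\||Y|_\theta(x)\big\|_{L_p|s}^2\lesssim\theta^{1/4}\beta(\theta),\qquad \E_s\|hY\|_a^2\lesssim\beta(\theta)^2\|h\|_{(\theta)}^2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:Q} with $r=\theta$,
\[
\E_s\|hY\|_a^2\lesssim\iint\big(|Q_\theta|\Gamma\big)(x-y)\,|h|_\theta(x)|h|_\theta(y)\,dx\,dy\le\|Q_\theta\|\,\|\Gamma\|\,\|h\|_{(\theta)}^2.
\]
Now use \eqref{eq:beta}.

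(b) By \eqref{eq:Q} with parameter $r-s$, we have the pathwise bound
\[
\theta^{(i+j)/2}\int_s^{s+\theta/2}\big|\langle\D_1^iK_r(x,\cdot),\D_1^jK_r(y,\cdot)\rangle_a\big|\,dr\lesssim\int_0^\theta\big(p_{4\theta}*|Q_r|\big)(x-y)\,dr.
\]
The right-hand side has $L_2$ norm at most $\theta^{1/2}\beta(\theta)$ and supremum at most $\|p_{4\theta}\|\theta^{1/2}\beta(\theta)$. The claims follow from It\^o's isometry, the conditional Burkholder--Davis--Gundy (BDG) inequality, and (a).
\end{proof}

Theorem \ref{thm:apriori} is proved by induction on scales. We say that $\mathrm H(\bar\theta)$ holds if
\[
\E_s\one_{r<\tau}\|\phi D^F_{s,r}\|_a^2\le(r-s)^{-3/16}\|\phi\|_{(r-s)}^2\qquad\text{for all $\phi\in C^\infty(\T)$ and $0<r-s\le\bar\theta$}.
\]
For $s<t$, $\theta=t-s$ and $I=[s,s+\theta/2]$, decompose
\[
\delta:=P_{\theta/2}u_{s+\theta/2}-P_\theta u_s=U+Z,
\]
where
\begin{align*}
U(x)&=\int_I\int_\T\one_{r<\tau}\,p_{t-r}(x-y)F(P_{r-s}u_s(y))\,\eta(dy,dr),\\
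Z(x)&=\int_I\int_\T\one_{r<\tau}\,p_{t-r}(x-y)\big(D^F_{s,r}(y)\eta(dy,dr)+\sigma_r(y)\zeta(dy,dr)\big).
\end{align*}

\begin{lemma}\label{lem:block}
Assume $\mathrm H(\theta/2)$ and put $\kappa(\theta)=\beta(\theta)+\theta^{1/32}$. For every $\cF_s$-measurable $h\in H^1$,
\begin{align}
\E_s|Z(x)|^2&\lesssim\theta^{5/16},&\E_s\|hZ\|_a^2&\lesssim\theta^{1/16}\|h\|_{(\theta)}^2,\label{eq:Z}\\
\big\||\delta|_\theta(x)\big\|_{L_p|s}^2&\lesssim\theta^{1/4}\kappa(\theta),&\E_s\|h\delta\|_a^2&\lesssim\kappa(\theta)^2\|h\|_{(\theta)}^2.\label{eq:delta}
\end{align}
\end{lemma}

\begin{proof}
Since $t-r\ge\theta/2$ on $I$, It\^o's isometry and $\mathrm H(\theta/2)$ give
\[
\E_s|(Z,\varphi)|^2\lesssim\int_I(r-s)^{-3/16}\|P_{t-r}\varphi\|_{(\theta)}^2\,dr\lesssim\theta^{13/16}\|P_{\theta/4}\varphi\|^2.
\]
This holds for deterministic $\varphi$, and hence for $\cF_s$-measurable $\varphi$. The same computation with the kernel $p_{t-r}(x-\cdot)$ gives the first bound in \eqref{eq:Z}. Taking $\varphi=he_{-k}$, we obtain
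\[
\E_s\|hZ\|_a^2\lesssim\theta^{13/16}\sum_l|\widehat h(l)|^2\sum_ka(k)e^{-\theta\omega_{k-l}^2/2}.
\]
By the Cauchy--Schwarz inequality, the inner sum is at most
\[
[a]\Big(\sum_k(1+\omega_k^2)e^{-\theta\omega_{k-l}^2}\Big)^{1/2}\lesssim\theta^{-3/4}\big(1+\theta^{1/2}|\omega_l|\big).
\]
This proves \eqref{eq:Z}. Since $u$ is bounded, $|F(P_{r-s}u_s)|_{r-s}\lesssim1$. So Lemma \ref{lem:kernel}(b) applies to $U$ by \eqref{eq:HK}, and the second bound in \eqref{eq:delta} follows.

For the first bound in \eqref{eq:delta}, let $j\in\{0,1\}$ and $K_r=\theta^{j/2}\nabla^jp_{t-r}(x-\cdot)$. The stochastic integral $\theta^{j/2}\nabla^j\delta(x)$ has quadratic variation $\int_Iq_r\,dr$, where
\[
q_r=\one_{r<\tau}\big(\|K_rF(u_r)\|_a^2+\|K_r\sigma_r\|_b^2\big).
\]
For $s'<r$ in $I$, write $F(u_r)=F(P_{r-s'}u_{s'})+D^F_{s',r}$. Use \eqref{eq:Q} and \eqref{eq:HK} on the first term and $\mathrm H(\theta/2)$ on the second. This gives
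\[
\E_{s'}\int_{s'}^{s+\theta/2}q_r\,dr\lesssim\int_0^\theta\big(\theta^{-1/4}\|Q_r\|+r^{-3/16}\theta^{-1/2}\big)\,dr\lesssim\theta^{1/4}\kappa(\theta).
\]
Lemma \ref{lem:Kh} and the conditional BDG inequality finish the proof.
\end{proof}

We apply the lemma along a geometric partition of $[s,t]$. Set
\begin{equation}\label{eq:dyadic}
\theta_n=2^{-n}\theta,\qquad s_n=t-\theta_n,\qquad v_n=P_{\theta_n}u_{s_n},\qquad \delta_n=v_{n+1}-v_n=U_n+Z_n,
\end{equation}
where $U_n,Z_n$ are the fields $U,Z$ for the pair $(s_n,t)$. Then $v_n\to u_t$ uniformly, and the $\delta_n$ are martingale differences. Put
\[
\nu_n=2^{-n/48}+\sum_{j\le n}2^{-(n-j)/4}\beta(\theta_j),\qquad G=1+\theta^{3/8}|\nabla v_0|.
\]
By \eqref{eq:beta}, $\sum\nu_n^2\lesssim1$. Also $\kappa(\theta_j)\le2^{(n-j)/4}\nu_n$ for $j\le n$, and $G\lesssim\theta^{-1/8}$ almost surely. Under $\mathrm H(\theta/2)$, the bound \eqref{eq:delta} and the identity $\nabla v_n=\nabla v_0+\sum_{j<n}\nabla\delta_j$ yield
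\begin{equation}\label{eq:vn}
\big\||\delta_n|_{\theta_n}(x)\big\|_{L_p|s}\lesssim\theta_n^{1/8}\nu_n^{1/2},\qquad
\big\||\nabla v_n(x)|+|\nabla v_{n+1}(x)|\big\|_{L_p|s}\lesssim G(x)\theta_n^{-3/8}\nu_n^{1/2}.
\end{equation}
For a $C^2$ function $f$, we have the expansion
\begin{equation}\label{eq:telescope}
D^f_{s,t}=\sum_nf'(v_n)\delta_n+\sum_nT_n,\qquad T_n=f(v_{n+1})-f(v_n)-f'(v_n)\delta_n.
\end{equation}
With constants that also depend on $f$, we have $|T_n|\lesssim|\delta_n|^2$ and $|\nabla T_n|\lesssim|\delta_n|(|\nabla v_n|+|\nabla v_{n+1}|)$. Hence
\begin{equation}\label{eq:T}
\|T_n(x)\|_{L_2|s}\lesssim\theta_n^{1/4}\nu_n,\qquad \|\nabla T_n(x)\|_{L_2|s}\lesssim G(x)\theta_n^{-1/4}\nu_n.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:apriori}]
We first show that $\mathrm H(\theta/2)$ implies, for $t-s=\theta$,
\begin{equation}\label{eq:step}
\E_s\|\phi D^F_{s,t}\|_a^2\le N_*\theta^{-1/8}\|\phi\|_{(\theta)}^2,
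\end{equation}
where $N_*\ge1$ depends only on $d,A,F$.

In case (I), use \eqref{eq:telescope} with $f=F$. The terms of the first sum are martingale differences, and $|F'(v_n)|_{\theta_n}\lesssim1$. By orthogonality and \eqref{eq:delta},
\[
\E_s\Big\|\phi\sum_nF'(v_n)\delta_n\Big\|_a^2\lesssim\sum_n\nu_n^2\,\|\phi\|_{(\theta)}^2\lesssim\|\phi\|_{(\theta)}^2.
\]
For the second sum, note that $\|\nabla\phi\|\le\theta_n^{-1/2}\|\phi\|_{(\theta)}$. By \eqref{eq:T}, Lemma \ref{lem:sum}(a) applies to $h_n=\phi T_n$ with $C_0\lesssim\|\phi\|$ and $C_1\lesssim\theta^{-1/8}\|\phi\|_{(\theta)}$. This gives \eqref{eq:step}.

In case (II), by \eqref{eq:vn}, Lemma \ref{lem:sum}(b) applies to $h_n=\phi(F(v_{n+1})-F(v_n))$ with the same bounds on $C_0$ and $C_1$. This gives \eqref{eq:step} again.

Now put $\theta_*=N_*^{-16}$. By \eqref{eq:step}, $\mathrm H(\bar\theta)$ implies $\mathrm H(2\bar\theta\wedge\theta_*)$. By \eqref{eq:reg}, $\mathrm H(\theta_0\wedge N^{-16})$ holds. After finitely many steps we reach $\mathrm H(\theta_*)$. Thus \eqref{eq:step}, and every other estimate above, holds for all $\theta\le\theta_*$.
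\end{proof}

\subsection{Tightness}

\begin{corollary}\label{cor:holder}
Under Assumption \ref{as:system}, let $w_t=u_t-P_t\psi$ for $t\ge0$ and $w_t=0$ for $t<0$. For all $\theta>0$,
\begin{equation}\label{eq:w}
\|w_t(x)-P_\theta w_{t-\theta}(x)\|_{L_p}\lesssim\theta^{1/8},\qquad \|\nabla P_\theta w_{t-\theta}(x)\|_{L_p}\lesssim\theta^{-3/8}.
\end{equation}
Moreover, $\E\|w\|_{C^{1/9}([0,1]\times\T)}^p\lesssim1$.
\end{corollary}

\begin{proof}
For $\theta\le\theta_*\wedge t$, the first bound follows by summing \eqref{eq:vn}. For $\theta_*<\theta\le t$ it follows from the boundedness of $u$, and the case $\theta>t$ reduces to $\theta=t$. The second bound follows from the first and the finite expansion
\[
\nabla P_\theta w_{t-\theta}=\sum_{j\ge0}\nabla P_{2^j\theta}\big(w_{t-2^j\theta}-P_{2^j\theta}w_{t-2^{j+1}\theta}\big).
\]
Taking $\theta=|x-y|^2$ in \eqref{eq:w} gives $\|w_t(x)-w_t(y)\|_{L_p}\lesssim|x-y|^{1/4}$. Writing $w_t-w_s=(w_t-P_{t-s}w_s)+(P_{t-s}-1)w_s$ then gives $\|w_t(x)-w_s(x)\|_{L_p}\lesssim|t-s|^{1/8}$. Kolmogorov's criterion concludes the proof.
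\end{proof}

The boundedness required in Assumption \ref{as:system} comes from the maximum principle.

\begin{lemma}\label{lem:max}
If $g\in C^1$ is supported in $[-A,A]$ and $|\psi|\le A$, then every solution of \eqref{eq:eps} or \eqref{eq:general} satisfies $|u|\le A$.
\end{lemma}

\begin{proof}
Almost surely, $M(\phi)$ is constant on every interval on which its quadratic variation is constant. Apply this to a countable family of test functions that is dense in $C_c^\infty(J)$ for each rational arc $J$. It follows that $u$ is a distributional solution of the heat equation on the open set $\{|u|>A,\ 0<t<1\}$, and hence is smooth there. For $\iota>0$ and $T<1$, the functions $\pm u-A-\iota t$ therefore cannot have a positive maximum on $[0,T]\times\T$.
\end{proof}

\section{Identification of the limit}\label{sec:limit}

Write $a_\eps=\widehat R_\eps$, $a=\widehat R$ and $b=\widehat\mu$. In Sections \ref{sec:sketch}--\ref{sec:mainterm} we assume the following.

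\begin{assumption}\label{as:limit}
We have $R_\eps\to R$ weakly in $H^{-1}$ and $\frac12(V_\eps-V)^2dx\to\mu$ weakly. The function $g$ has compact support. Either (I) $g\in C^2$, or (II) $g\in C^1$ and $a_\eps\le a_\eps^*$, where $a_\eps^*$ is nondecreasing in $|k|$ and $\sup_\eps[a_\eps^*]<\infty$.
\end{assumption}

Then $\sup_\eps[a_\eps]<\infty$ and $a_\eps\to a$ pointwise. By Lemma \ref{lem:max}, $u^\eps$ satisfies Assumption \ref{as:system} with $F=g$, $\tau=\infty$, $\sigma=0$ and $A$ independent of $\eps$. Indeed, \eqref{eq:reg} holds with some $N$ because $a_\eps$ is bounded. All the estimates of Section \ref{sec:apriori} are therefore uniform in $\eps$, and $(u^\eps)$ is tight.

\subsection{Sketch of the strategy}\label{sec:sketch}

We have to find the limit of the quadratic variation density $\|\phi g(u^\eps_t)\|_{a_\eps}^2$. Fix $t\in(0,1]$ and $\phi\in C^\infty(\T)$. For $\theta\le\theta_*\wedge t/2$, put
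\[
s=t-\theta,\qquad v=P_\theta u^\eps_s,\qquad X(x)=\int_s^t\int_\T p_{t-r}(x-y)\eta_\eps(dy,dr).
\]
We show that $g(u^\eps_t)$ is close to $g(v)+g'g(v)X$ in the seminorm $\|\cdot\|_{a_\eps}$, uniformly in $\eps$. The field $v$ is smooth, so $g(v)$ does not contribute at high frequencies. The field $X$ is Gaussian and independent of $\cF_s$, so its contribution can be computed. Convergence of conditional expectations suffices for the martingale problem, and no law of large numbers is needed.

\subsection{Estimating the remainder}

\begin{lemma}\label{lem:lin}
Let $f\in C_c^2(\R)$, with $f=g$ in case (I). Then
\[
\limsup_{\theta\to0}\,\sup_\eps\,\E\big\|\phi\big(g(u^\eps_t)-g(v)-f'g(v)X\big)\big\|_{a_\eps}^2\le C\sup|g'-f'|^2,
\]
where $C$ does not depend on $f$.
\end{lemma}

\begin{proof}
We drop the index $\eps$ and use the notation \eqref{eq:dyadic}, so that $v=v_0$. Constants may depend on $t$ and $\phi$. Since $s\ge t/2$, Corollary \ref{cor:holder} and \eqref{eq:vn} give
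\begin{equation}\label{eq:uncond}
\|G(x)\|_{L_p}\lesssim1,\qquad \|\nabla v_n(x)\|_{L_p}\lesssim\theta_n^{-3/8}\nu_n^{1/2},\qquad \|v_n(x)-v(x)\|_{L_p}\lesssim\theta^{1/8}.
\end{equation}
They also show that $\Lambda_n=1+\|u_{s_n}\|_{C^{1/9}(\T)}$ has bounded moments of all orders.

In case (II), Lemma \ref{lem:sum}(b) applied to the increments of $\phi\,(g-f)(v_n)$ gives
\[
\E\|\phi D^{g-f}_{s,t}\|_a^2\lesssim\sup|g'-f'|^2.
\]
So in both cases it remains to prove that $\E\|\phi(D^f_{s,t}-f'g(v)X)\|_a^2=o(1)$ as $\theta\to0$. From here on, constants may depend on $f$, and $o(1)$ is uniform in $\eps$, $n$ and $x$.

Let $X_n$ be the part of the integral defining $X$ that comes from $[s_n,s_{n+1}]$. Lemma \ref{lem:kernel}(b) applies to $X_n$. Put
\[
Y_n=\delta_n-g(v_n)X_n=Z_n+\big(U_n-g(v_n)X_n\big).
\]
The last bracket is a stochastic integral with kernel $p_{t-r}(x-y)B_r(x,y)$, where $B_r(x,y)=g(P_{r-s_n}u_{s_n}(y))-g(v_n(x))$. We have $\D_x\D_yB_r=0$ and
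\[
\frac{|B_r(x,y)|}{1+\theta_n^{-1/2}|x-y|}+\theta_n^{1/2}|\D_xB_r|+(r-s_n)^{1/2}|\D_yB_r|\lesssim\Lambda_n\theta_n^{1/18}.
\]
By \eqref{eq:HK}, Lemma \ref{lem:kernel}(b) applies after division by the $\cF_{s_n}$-measurable number $\Lambda_n\theta_n^{1/18}$. Together with \eqref{eq:Z}, this gives
\begin{equation}\label{eq:Y}
\E\|\phi f'(v_n)Y_n\|_a^2\lesssim\theta_n^{1/16},\qquad \|Y_n(x)\|_{L_2}\lesssim\theta_n^{5/32}.
\end{equation}
We also have $\|Y_n(x)\|_{L_8}\lesssim\theta_n^{1/8}$, so interpolation gives $\|Y_n(x)\|_{L_4}\lesssim\theta_n^{1/8+1/96}$. Using $2^{-n/96}\le\nu_n^{1/2}$ and \eqref{eq:uncond}, we deduce
\begin{equation}\label{eq:L4}
\|\delta_n(x)-g(v(x))X_n(x)\|_{L_4}\lesssim\theta^{1/96}\theta_n^{1/8}\nu_n^{1/2}.
\end{equation}

Let $H$ be a mollification of $\frac12f''g^2$ at scale $\theta^{1/16}$. Then $\sup|H-\frac12f''g^2|=o(1)$ and $\sup|H'|\lesssim\theta^{-1/16}$, so that
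\begin{equation}\label{eq:Hgrad}
\|\nabla(H(v))(x)\|_{L_p}\lesssim\theta^{-7/16}.
\end{equation}
By \eqref{eq:telescope}, $D^f_{s,t}-f'g(v)X=E_1+E_2+E_3+E_4$, where
\begin{align*}
E_1&=\sum_n\Big(f'(v_n)Y_n+\big(f'g(v_n)-f'g(v)\big)X_n\Big),& E_2&=\sum_n\big(T_n-H(v)X_n^2\big),\\
E_3&=H(v)\sum_n\big(X_n^2-\E X_n^2\big),& E_4&=H(v)\sum_n\E X_n^2.
\end{align*}

The summands of $E_1$ are martingale differences. By \eqref{eq:uncond}, $\E\|\phi(f'g(v_n)-f'g(v))\|_{(\theta_n)}^2\lesssim\theta^{1/4}$. Hence \eqref{eq:Y} and Lemma \ref{lem:kernel}(b) give
\[
\E\|\phi E_1\|_a^2\lesssim\sum_n\big(\theta_n^{1/16}+\theta^{1/4}\nu_n^2\big)\lesssim\theta^{1/16}.
\]

For $E_2$, let $\varpi$ be the bounded modulus of continuity of $f''$. Then
\[
|T_n-H(v)X_n^2|\lesssim\delta_n^2\,\varpi\big(|v_n-v|+|\delta_n|\big)+\big|\delta_n^2-g(v)^2X_n^2\big|+o(1)X_n^2.
\]
By H\"older's inequality, \eqref{eq:vn}, \eqref{eq:uncond} and \eqref{eq:L4}, this has $L_2$ norm $o(1)\theta_n^{1/4}\nu_n$ at each $x$. By \eqref{eq:T}, \eqref{eq:Hgrad} and Lemma \ref{lem:kernel}(b), the gradient of $T_n-H(v)X_n^2$ has $L_2$ norm $\lesssim\theta_n^{-1/4}\nu_n$. Lemma \ref{lem:sum}(a), with $C_0=o(1)$ and $C_1\lesssim1$, gives $\E\|\phi E_2\|_a^2=o(1)$.

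The summands of $E_3$ are again martingale differences. The field $X_n$ is Gaussian and independent of $\cF_{s_n}$, and the covariance of $X_n^2$ is twice the square of the covariance of $X_n$. If $\Gamma_n$ is the function that Lemma \ref{lem:kernel}(b) provides for $X_n$, then Lemma \ref{lem:kernel}(a) applies to $X_n^2-\E X_n^2$ with $\Gamma\lesssim\Gamma_n^2\lesssim\theta_n^{1/4}\Gamma_n$. Since $\E\|\phi H(v)\|_{(\theta)}^2\lesssim1$ by \eqref{eq:Hgrad}, we get $\E\|\phi E_3\|_a^2\lesssim\theta^{1/4}$.

Finally, $\sum_n\E X_n^2$ does not depend on $x$ and is $\lesssim\theta^{1/4}$. By \eqref{eq:H12} and \eqref{eq:Hgrad}, $\E\|\phi E_4\|_a^2\lesssim\theta^{1/2-7/16}$.
\end{proof}

\subsection{Convergence of the main term}\label{sec:mainterm}

For $J\in\mathbb N$, put $a_\eps^J(k)=a_\eps(k)\one_{|k|>J}$.

\begin{lemma}\label{lem:mainterm}
The sequence $b$ is nonnegative and even. Let $s'<t$, and let $\Phi_\eps$ be $\cF_{s'}$-measurable with values in $[0,1]$. Then
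\[
\lim_{J\to\infty}\limsup_{\eps\to0}\Big|\E\,\Phi_\eps\Big(\|\phi g(u^\eps_t)\|_{a_\eps^J}^2-\|\phi g'g(u^\eps_t)\|_b^2\Big)\Big|=0.
\]
\end{lemma}

\begin{proof}
Fix $\theta$ small enough that $s\ge s'$. The Fourier modes of $X$ are uncorrelated and independent of $\cF_s$. Hence, for $\cF_s$-measurable $h$,
\[
\E_s\|hX\|_{a_\eps^J}^2=\sum_l|\widehat h(l)|^2b_{\eps,J}(l),\qquad b_{\eps,J}(l)=\sum_{|k|>J}a_\eps(k)a_\eps(k-l)\int_0^\theta e^{-2r\omega_{k-l}^2}\,dr.
\]
The Cauchy--Schwarz inequality gives $0\le b_{\eps,J}(l)\lesssim1+|l|$. On the other hand, with $d_\eps=a_\eps-a$, the definition of $\mu$ gives
\begin{equation}\label{eq:b}
b(l)=\lim_{\eps\to0}\sum_{k\ne0,l}\frac{d_\eps(k)d_\eps(k-l)}{2\omega_k\omega_{k-l}}.
\end{equation}
In \eqref{eq:b}, the terms with $|k|\le J$ vanish as $\eps\to0$. In the remaining terms, replacing $d_\eps$ by $a_\eps$ causes an error $O([a\one_{|k|>J-|l|}])$, which tends to $0$ as $J\to\infty$. Moreover, $2\omega_k\omega_{k-l}\int_0^\theta e^{-2r\omega_{k-l}^2}dr\to1$ as $|k|\to\infty$. Thus, for each $l$,
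\[
\lim_{J\to\infty}\limsup_{\eps\to0}|b_{\eps,J}(l)-b(l)|=0.
\]
In particular $b\ge0$. Since $\mu$ is a real measure, $b$ is then even.

For fixed $\theta$ and $f$, the functions $\phi g(v)$ and $h=\phi f'g(v)$ lie in a deterministic bounded subset of $H^1$. Let first $\eps\to0$ and then $J\to\infty$. In this limit $\E_s\|hX\|_{a_\eps^J}^2-\|h\|_b^2\to0$ uniformly on the probability space, and so does
\[
\|\phi g(v)\|_{a_\eps^J}^2\lesssim J^{-1}\|\phi g(v)\|_{H^1}^2.
\]
Now use the triangle inequality for the seminorm $(\E\,\Phi_\eps\|\cdot\|_{a_\eps^J}^2)^{1/2}$, Lemma \ref{lem:lin}, and the bound
\[
\big(\E\|h-\phi g'g(u_t^\eps)\|_b^2\big)^{1/2}\le C\sup|g'-f'|+C_f\theta^{1/8}.
\]
We obtain
\begin{multline*}
\limsup_{J\to\infty}\limsup_{\eps\to0}\Big|\big(\E\,\Phi_\eps\|\phi g(u^\eps_t)\|_{a_\eps^J}^2\big)^{1/2}-\big(\E\,\Phi_\eps\|\phi g'g(u^\eps_t)\|_b^2\big)^{1/2}\Big|\\
\le C\sup|g'-f'|+o(1)
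\end{multline*}
as $\theta\to0$. The left-hand side depends on neither $\theta$ nor $f$, so it vanishes. The second square root is bounded, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:limitpoints}
Under Assumption \ref{as:limit}, every limit point of $(u^\eps)$ is the law of a regular solution of \eqref{eq:general}.
\end{lemma}

\begin{proof}
Suppose that $u^\eps\to u$ in law along a subsequence. Let $s<t$, and let $\Phi$ be a continuous $[0,1]$-valued functional of the path on $[0,s]$. For $r>s$, split $a_\eps$ into its parts on $|k|\le J$ and $|k|>J$. On the first part we use the convergence in law and $a_\eps\to a$. On the second we use Lemma \ref{lem:mainterm}. Letting $J\to\infty$, monotone convergence gives
\[
\E\,\Phi(u^\eps)\|\phi g(u^\eps_r)\|_{a_\eps}^2\to\E\,\Phi(u)q_r(\phi),\qquad q_r(\phi):=\|\phi g(u_r)\|_a^2+\|\phi g'g(u_r)\|_b^2.
\]
By Theorem \ref{thm:apriori} and \eqref{eq:crude}, the left-hand side is $\lesssim r^{-1/2}\|\phi\|_{H^1}^2$. We may therefore integrate this convergence over $r\in[s,t]$.

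On uniformly bounded paths, $M_t(\phi)$ is a bounded continuous functional. Consequently $M(\phi)$ and $M(\phi)^2-\int_0^\cdot q_r(\phi)\,dr$ are martingales in the natural filtration of $u$. The bound $\E q_r(\phi)\lesssim r^{-1/2}\|\phi\|_{H^1}^2$ makes $M$ a continuous square integrable martingale in $H^{-2}(\T)$.

We use the representation theorem \cite[Theorem 8.2]{DZ}. It states that a continuous square integrable martingale in a Hilbert space, with quadratic variation $\int\Psi_r\Psi_r^*dr$, equals $\int\Psi\,dW$ for a cylindrical Wiener process $W$ on a product extension of the probability space. We take
\[
\Psi_r^*\phi=\big(a^{1/2}(\phi g(u_r)),\,b^{1/2}(\phi g'g(u_r))\big)\in L_2(\T)^2,
\]
where $a^{1/2}$ and $b^{1/2}$ act as Fourier multipliers. This produces independent noises $\eta,\zeta$ with which $u$ solves \eqref{eq:general}.

Finally, Theorem \ref{thm:apriori} and lower semicontinuity give
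\[
\E\,\Phi(u)\|\phi D^g_{s,t}\|_a^2\le N_*(t-s)^{-1/8}\|\phi\|_{(t-s)}^2\,\E\,\Phi(u)\qquad\text{for }t-s\le\theta_*.
\]
The product extension does not change conditional expectations of functionals of $u$. Hence $u$ is regular.
\end{proof}

\subsection{Uniqueness}

\begin{lemma}\label{lem:unique}
Let $g\in C^3_c(\R)$. Two regular solutions $u,\tilde u$ of \eqref{eq:general} with the same filtration, noises and initial condition coincide.
\end{lemma}

\begin{proof}
Both solutions are bounded, by Lemma \ref{lem:max}. For $n\in\mathbb N$, let $\tau_n$ be the first time at which $n\sup_x|u_t-\tilde u_t|=1$. Consider the triple $(u,\tilde u,n(u-\tilde u))$ up to time $\tau_n$, and continue it by the heat flow afterwards. It solves the system in Assumption \ref{as:system} with $\tau=\tau_n$ and
\begin{align*}
F(z)&=\Big(g(z_1),\ g(z_2),\ z_3\int_0^1g'\big(z_2+r(z_1-z_2)\big)\,dr\Big),\\
\sigma&=\one_{t<\tau_n}\big(g'g(u),\ g'g(\tilde u),\ n(g'g(u)-g'g(\tilde u))\big).
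\end{align*}
The map $F$ is $C^2$ and does not depend on $n$. The triple and $\sigma$ are bounded uniformly in $n$. The heat flow preserves the relation $z_3=n(z_1-z_2)$, so the third component of $D^F_{s,t}$ is $n$ times the difference of the first two. Thus \eqref{eq:reg} holds with a constant that depends on $n$.

Corollary \ref{cor:holder} does not depend on that constant. So the $C^{1/9}$ norm of the third component has expectation bounded uniformly in $n$.

On the event $\{u\ne\tilde u\}$, the times $\tau_n$ decrease to $\tau_\infty=\inf\{t:u_t\ne\tilde u_t\}<1$. The third component vanishes at time $\tau_\infty$ and, for large $n$, has supremum norm $1$ at time $\tau_n$. Its $C^{1/9}$ norm is therefore at least $(\tau_n-\tau_\infty)^{-1/9}$, which tends to infinity. By Fatou's lemma the event has probability zero.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:general}]
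Tightness and Lemma \ref{lem:limitpoints} give a regular solution on some probability space. Given two such solutions, use the Yamada--Watanabe coupling (see \cite{Kurtz}): realise them with the same noises, conditionally independent given these noises. For a functional of one solution, conditioning on the joint past is the same as conditioning on the past of that solution and the noises. Hence both solutions remain regular, and they coincide by Lemma \ref{lem:unique}. The regular solution is therefore a function of the noises and is unique in law. All limit points of $(u^\eps)$ agree.
\end{proof}

For the other two theorems we remove the assumption of compact support.

\begin{lemma}\label{lem:local}
Let Assumption \ref{as:limit} hold with $R=0$, except that $g$ has a bounded derivative instead of compact support. Then $(u^\eps)$ is tight, and every limit point is the law of a solution of \eqref{eq:limit}.
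\end{lemma}

\begin{proof}
Let $g_n=g\,\chi(\cdot/n)$, where $\chi\in C_c^\infty(\R)$ equals $1$ on $[-2,2]$, and let $n>\sup|\psi|$. The corresponding solution $u^{\eps,n}$ agrees with $u^\eps$ until their supremum norm reaches $n$. We have $|g_n'g_n(z)|\le C(1+|z|)$ uniformly in $n$, and $b$ is bounded. So every solution of \eqref{eq:limit} with $g_n$ in place of $g$ satisfies $\E\sup|u|^2\le C'$, with $C'$ independent of $n$. By Lemma \ref{lem:limitpoints} and the portmanteau theorem,
\[
\limsup_{\eps\to0}\mathbb P(u^\eps\ne u^{\eps,n})\le\limsup_{\eps\to0}\mathbb P\big(\sup|u^{\eps,n}|\ge n\big)\le C'n^{-2}.
\]
Hence $(u^\eps)$ is tight.

Let $u$ be a limit point. Along a further subsequence, $(u^\eps,u^{\eps,n})$ converges in law to some $(u,u^n)$. The set of pairs of paths that agree until the first of the two reaches supremum norm $n$ is closed. So $u$ and $u^n$ agree until that time, and $u$ stopped at that time solves the martingale problem for \eqref{eq:limit}. Letting $n\to\infty$ and using the representation theorem as before, we see that $u$ is a solution.
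\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) We have $[a_\eps]^2\le a_\eps(0)^2+\|V_\eps\|^2$, which is bounded. So $R_\eps\to0$ weakly in $H^{-1}$. By Lemma \ref{lem:mainterm}, $\mu$ is a covariance. The function $g'g$ is locally Lipschitz with linear growth, so \eqref{eq:limit} has uniqueness in law. Lemma \ref{lem:local} gives the claim.

(ii) Let $\tau$ be the minimum of $1$ and the first time at which $\sup_x|u_t^\eps-1|=1/2$. Put
\[
y_k=\E\int_0^\tau|\widehat u^\eps_r(k)|^2\,dr,\qquad z_k=\E|\widehat u_\tau^\eps(k)|^2.
\]
Then $\sum_{k\ne0}z_k\le1/4$ and $y_0\ge\E\tau/4$. By tightness, $y_0$ is bounded below uniformly in $\eps$. It\^o's formula for the Fourier modes gives
\begin{align*}
\sum_ka_\eps(k)y_k&=\E|\widehat u^\eps_\tau(0)-1|^2\le\tfrac14,\\
z_k+2\omega_k^2y_k&=\sum_ja_\eps(j)y_{j+k}\ge a_\eps(k)y_0\qquad(k\ne0).
\end{align*}
Multiply the second line by $a_\eps(k)/\omega_k^2$, which is at most $\|V_\eps\|$, and sum over $k\neq0$. This yields
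\[
y_0\|V_\eps\|^2\le\tfrac14\|V_\eps\|+\tfrac12.
\]
The measures $\frac12V_\eps^2dx$ are therefore bounded. If $\mu$ is one of their limit points, then by (i) the limit law of $u^\eps$ is that of the solution of $\D_tu=\Delta u+u\zeta$, $u_0=1$, where $\zeta$ has covariance $\mu$. This law determines $\mu$, because $\widehat\mu(k)=\lim_{t\to0}t^{-1}\E|M_t(e_k)|^2$. So there is only one limit point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gamma}]
Here $a_\eps(k)=\lambda_\eps^2|\omega_k|^{2\gamma}|m(\eps\omega_k)|^2$, which tends to $0$ for each $k$. It is dominated by
\[
a^*_\eps(k)=C\lambda_\eps^2\big(|\omega_k|\wedge\eps^{-1}\big)^{2\gamma},
\]
and, for $\eps\le1/2$,
\[
[a_\eps^*]^2\lesssim\lambda_\eps^4\Big(\sum_{1\le k\le1/\eps}k^{4\gamma-2}+\eps^{1-4\gamma}\Big)\lesssim1.
\]
By Lemma \ref{lem:local} in case (II), it suffices to show that $\frac12V_\eps^2dx\to c^2\delta_0$. Equivalently, the sum in \eqref{eq:b}, with $d_\eps=a_\eps$, must tend to $c^2$ for every $l$.

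Let $\gamma>1/4$ and $\varphi(q)=q^{-1}|q|^{2\gamma}|m(q)|^2$. The sum equals
\[
\frac\eps2\sum_{k\ne0,l}\varphi(\eps\omega_k)\varphi(\eps\omega_{k-l}).
\]
By the Cauchy--Schwarz inequality, the terms with $|\eps\omega_k|\le\iota$ contribute $O(\iota^{4\gamma-1})$ as $\eps\to0$. The others form a Riemann sum with mesh $2\pi\eps$. Letting $\iota\to0$, we find the limit $\frac1{4\pi}\int_\R\varphi^2=c^2$.

Let $\gamma=1/4$. For fixed small $\iota>0$, the terms with $|k|\le1/\iota$ or $|k|\ge\iota/\eps$ contribute $O(1/|\log\eps|)$. Since $m(0)=1$, each remaining term equals $(1+O(\iota))/(4\pi|k||\log\eps|)$. The limit is therefore $1/(2\pi)$.
\end{proof}

\appendix
\section{Auxiliary Lemmata}

The first lemma is Khasminskii's classical moment bound.

\begin{lemma}\label{lem:Kh}
Let $q\ge0$ be progressively measurable on $[s,t]$. Suppose that $\E_{s'}\int_{s'}^tq_r\,dr\le C$ almost surely for every $s'\in[s,t]$. Then $\E_s\big(\int_s^tq_r\,dr\big)^n\le n!\,C^n$ for all $n\in\mathbb N$.
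\end{lemma}

\begin{proof}
Write the power as $n!\int_{r_1<\dots<r_n}q_{r_1}\cdots q_{r_n}$. Integrate out the variables from last to first, conditioning each time at the preceding one.
\end{proof}

\begin{lemma}\label{lem:sum}
Let $\theta\le1$, $\theta_n=2^{-n}\theta$, $[a]\le A$, $\nu_n\ge0$ and $\sum\nu_n^2\lesssim1$. Let $h_n$ be random elements of $H^1$, and let $C_0,C_1>0$. In the following, $\E$ may be replaced throughout by $\E_s$.
\begin{enumerate}[(a)]
\item If $\E\|h_n\|^2\le C_0^2\theta_n^{1/2}\nu_n^2$ and $\E\|h_n\|_{H^1}^2\le C_1^2\theta_n^{-1/2}\nu_n^2$, then $\E\|\sum h_n\|_a^2\lesssim C_0C_1$.
\item Suppose that $a\le a^*$ as in Assumption \ref{as:system}(II). If $\E\|h_n\|^2\le C_0^2\theta_n^{1/4}\nu_n$ and $\E\|h_n\|_{H^1}^2\le C_1^2\theta_n^{-3/4}\nu_n$, then $\E\|\sum h_n\|_a^2\lesssim C_0^{3/2}C_1^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:H12},
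\[
\E\Big\|\sum_nh_n\Big\|_a^2\le2A\sum_{j\le n}\E\|h_j\|_{H^1}\|h_n\|\le2AC_0C_1\sum_{j\le n}2^{-(n-j)/4}\nu_j\nu_n\lesssim C_0C_1.
\]

(b) Let $\Pi_j$, $j\ge0$, be the projection on the frequencies $2^{j-1}\le|k|<2^j$, with $\Pi_0$ the projection on $k=0$. Put $\alpha_j=2^{-j/2}a^*(2^j)$. By monotonicity, $\sum\alpha_j^2\lesssim A^2$. Let $z_{jn}=2^{-j}\theta_n^{-1/2}C_1/C_0$. Since $\|\Pi_jh\|\lesssim\min(\|h\|,2^{-j}\|h\|_{H^1})$,
\[
B_j:=2^{j/4}\Big(\E\Big\|\Pi_j\sum_nh_n\Big\|^2\Big)^{1/2}\lesssim C_0^{3/4}C_1^{1/4}\sum_n\min\big(z_{jn}^{-1/4},z_{jn}^{3/4}\big)\,\nu_n^{1/2}.
\]
The matrix on the right has bounded row and column sums. Hence $\|B\|_{\ell_4}\lesssim C_0^{3/4}C_1^{1/4}$, and
\[
\E\Big\|\sum_nh_n\Big\|_a^2\le\sum_j\alpha_jB_j^2\le\|\alpha\|_{\ell_2}\|B\|_{\ell_4}^2\lesssim C_0^{3/2}C_1^{1/2}.\qedhere
\]
\end{proof}

\begin{thebibliography}{HHLNT17}

\bibitem[Bon81]{Bony} J.-M. Bony. Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires. \emph{Ann. Sci. \'Ecole Norm. Sup.} 14 (1981), 209--246.

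\bibitem[DG26]{DG} K. Dareiotis and M. Gerencs\'er. It\^o perspective on variance renormalisation. arXiv:2603.22272.

\bibitem[DPZ92]{DZ} G. Da Prato and J. Zabczyk. \emph{Stochastic Equations in Infinite Dimensions}. Cambridge University Press, 1992.

\bibitem[Ger24]{Ger} M. Gerencs\'er. Analytically weak solutions to stochastic heat equations with spatially rough noise. arXiv:2404.18920.

\bibitem[GH26]{GH} M. Gerencs\'er and Y.-S. Hsu. Variance renormalisation in regularity structures -- the case of $2d$ gPAM. arXiv:2602.17369.

\bibitem[GT25]{GT} M. Gerencs\'er and F. Toninelli. Weak coupling limit of KPZ with rougher than white noise. \emph{Electron. Commun. Probab.} 30 (2025), no. 34.

\bibitem[Hai24]{Hai} M. Hairer. Renormalisation in the presence of variance blowup. arXiv:2401.10868.

\bibitem[Han26]{Han} Y. Han. Weak uniqueness for the stochastic heat equation with nondegenerate diffusion: the full H\"older regime. arXiv:2611.07310.

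\bibitem[HHLNT17]{HHLNT} Y. Hu, J. Huang, K. L\^e, D. Nualart and S. Tindel. Stochastic heat equation with rough dependence in space. \emph{Ann. Probab.} 45 (2017), 4561--4616.

\bibitem[HLN15]{HLN} J. Huang, K. L\^e and D. Nualart. Large time asymptotics for the parabolic Anderson model driven by spatially correlated noise. arXiv:1509.00897.

\bibitem[Kur07]{Kurtz} T. G. Kurtz. The Yamada--Watanabe--Engelbert theorem for general stochastic equations and inequalities. \emph{Electron. J. Probab.} 12 (2007), 951--965.

\bibitem[LXY26]{LXY} P.-S. Li, J. Xiong and X. Yang. Pathwise uniqueness for the stochastic heat equation with a $3/4$-H\"older diffusion coefficient. arXiv:2611.26544.

\bibitem[Mey81]{Meyer} Y. Meyer. Remarques sur un th\'eor\`eme de J.-M. Bony. \emph{Rend. Circ. Mat. Palermo (2)}, Suppl. 1 (1981), 1--20.

\bibitem[MP11]{MP} L. Mytnik and E. Perkins. Pathwise uniqueness for stochastic heat equations with H\"older continuous coefficients: the white noise case. \emph{Probab. Theory Related Fields} 149 (2011), 1--96.

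\bibitem[Par24]{Par} S. Parekh. Moment-based approach for two erratic KPZ scaling limits. arXiv:2411.06571.

\bibitem[Wal86]{Walsh} J. B. Walsh. An introduction to stochastic partial differential equations. In \emph{\'Ecole d'\'et\'e de probabilit\'es de Saint-Flour XIV}, Lecture Notes in Math. 1180, Springer, 1986, 265--439.

\end{thebibliography}

\end{document}
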